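# Standing Still in SUSY Parameter Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perturbative unification limits the coupling $\lambda_S SH_uH_d$, and with it the Higgs quartic, in singlet extensions of the Minimal Supersymmetric Standard Model (MSSM). We construct a theory in which $\lambda_S$ hardly runs. The singlet and the Higgs doublets are charged under a new $SU(3)$, with coupling $g$, that lies near a line of fixed points. For every $g\ge2$ we prove that the one-loop equations have solutions with $\lambda_S^2\ge\frac43g^2-1.34$ at 3 TeV and no squared coupling above $\frac43g^2+2.2$ up to the GUT scale. Thus $\lambda_S^2$ comes within a constant of the ceiling used to define perturbativity. At equal gauge expansion parameter, the limit $\lambda_S<1.88$ of the asymptotically free $SU(2)$ extension is replaced by $\lambda_S>2.58$. All fields are elementary, one-loop unification is automatic, and an all-orders invariant controls the running of $g$.

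## 1. Introduction

The MSSM ties the Higgs quartic to the electroweak gauge couplings, so a 125 GeV Higgs boson requires large stop corrections. A singlet with superpotential $\lambda_SSH_uH_d$ supplies an independent quartic. Couplings as large as $\lambda_S\simeq2$ have been widely studied, both before and after the Higgs discovery [1]. Their drawback is a Landau pole. Perturbativity up to $M_{GUT}$ requires $\lambda_S\lesssim0.7$, and extra matter relaxes this by only about 20% [2].

New gauge interactions do better. Abelian factors allow $\lambda_S\simeq1.0$–$1.2$ [3]. The largest perturbative value we know of is due to Batra, Delgado, Kaplan and Tait [4]. They charge the Higgs doublets under an asymptotically free $SU(2)$ and reach $\lambda_S\simeq1.5$ at the weak scale, or $m_h\simeq250$–$260$ GeV. Other sources of the quartic give 350 GeV from non-decoupling $D$-terms [5] and 300 GeV from vector-like matter [6].

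Larger $\lambda_S$ has required strong dynamics. The Higgs or the singlet may be composite [7, 8], or the theory may pass through a strongly coupled interval [9]. Ref. [10] keeps the fields elementary but uses a fixed point with $\gamma_S\simeq0.7$. Its benchmark corresponds to $\lambda_S\approx2$ at the matching scale, an estimate its authors describe as rough.

Two things limit the mechanism of [4]. The new gauge coupling fades in the ultraviolet, and $S$, being neutral, always has a positive anomalous dimension. In this article we remove both. We place $S$, $H_u$ and $H_d$ in triplets of an $SU(3)$ with nine flavors, where $\lambda_S$ is the coefficient of a determinant and sits near $2g/\sqrt3$ at all scales.

Several ingredients are known. The fixed line of nine-flavor $SU(3)$ is described by Leigh and Strassler [11] and underlies finite trinification [12]. The trinification determinant was used as a source of $\lambda_S$ in [13], with a modest gain. A footnote of [8] suggests the nine-flavor theory for a composite singlet. What is new here is a model that keeps the fixed line down to the TeV scale and reduces to the MSSM plus a singlet, together with a proof that the top Yukawa and the Standard Model gauge couplings do not destabilize it.

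Section 2 presents the model. Section 3 proves the bound on $\lambda_S$ and examines higher orders. Section 4 gives the consequences for the Higgs sector, and Section 5 concludes.

## 2. The SU(3)-Extended MSSM + Singlet

The gauge group is $SU(3)_c\times SU(2)_L\times SU(3)_R\times U(1)_0$, with couplings $g_3,g_2,g,g_0$. Hypercharge is $Y=Q_0+T$, where $T={\rm diag}(T_1,T_2,T_3)={\rm diag}(\frac23,-\frac13,-\frac13)$ on a triplet of $SU(3)_R$. Therefore

$$\frac1{g_Y^2}=\frac1{g_0^2}+\frac4{3g^2}.\tag{1}$$

With $i=1,2$ and $r=1,2,3$, the fields are:

| Field | $SU(3)_c$ | $SU(2)_L$ | $SU(3)_R$ | $Q_0$ | Components |
|---|---|---|---|---|---|
| $\mathcal H_i$ | 1 | 2 | 3 | $-1/6$ | $(H_u,H_d,L)_i$ |
| $\mathcal S_i$ | 1 | 1 | 3 | $1/3$ | $(E^c,N^c,S)_i$ |
| $\mathcal U_i$ | $\bar3$ | 1 | $\bar3$ | 0 | $(U^c,D_2^c,D_3^c)_i$ |
| $X_r$ | 1 | 1 | 3 | $-T_r$ | |
| $\tilde X_r$ | 1 | 1 | $\bar3$ | $T_r$ | |
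| $D_{i2},D_{i3}$ | 3 | 1 | 1 | $-1/3$ | |
| $\bar L_i$ | 1 | 2 | 1 | $1/2$ | |
| $N_{ir}$ | 1 | 1 | 1 | $-\delta_{r1}$ | |
| $H_u',H_d'$ | 1 | 2 | 1 | $\pm1/2$ | |

There are also three generations of $q,d^c,\ell,e^c$ and one $u^c$, all neutral under $SU(3)_R$. The right-handed top and charm quarks are $U_1^c$ and $U_2^c$.

The nine triplets and nine antitriplets form six $3\times3$ matrices, which we call *blocks*: $\mathcal L_i=(\mathcal H_i,\mathcal S_i)$, $\mathcal U_i$, $X$ and $\tilde X$. The cubic superpotential is

$$W=\sum_{\text{blocks }s}\lambda_s\det s+y\,q_3\,\mathcal H_1\!\cdot\mathcal U_1+\sum_i\Big[\kappa_{Li}\bar L_i\,\mathcal H_i\!\cdot\!\tilde X_3+\sum_r\big(\kappa_{Nir}N_{ir}\,\mathcal S_i\!\cdot\!\tilde X_r+\kappa_{Dir}D_{ir}\,\mathcal U_i\!\cdot\!X_r\big)\Big].\tag{2}$$

A dot contracts $SU(3)_R$ indices, and $\kappa_{Di1}\equiv0$. Since $\det\mathcal L_1$ contains $SH_uH_d$ with unit coefficient, $\lambda_S=\lambda_{\mathcal L_1}$. The top Yukawa coupling is $y$.

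The $SU(3)_R^3$ anomaly cancels by counting. The $SU(3)_R^2U(1)_0$ anomaly cancels because $Q_0$ is traceless on each block. The remaining anomalies are then unchanged by $Q_0\to Y$. They vanish because, under the Standard Model group, the spectrum is that of the MSSM plus vector-like matter.

### 2.1 Symmetry Breaking

We add the dimensionful terms

$$W_m=-m\sum_r\tilde X_r\!\cdot\!X_r-\sum_i\xi_iN_{i3}+\tfrac12M_NN_{13}^2+M'H_u'H_d'.\tag{3}$$

First set $\xi_i=0$. The $F$-terms vanish at $X=x\,\mathbf 1$, $\tilde X=\tilde x\,\mathbf 1$, where $\lambda_Xx^2=m\tilde x$ and $\lambda_{\tilde X}\tilde x^2=mx$. The $D$-terms vanish because every generator is traceless on these blocks. We take the nonzero solution, which breaks $SU(3)_R\times U(1)_0$ to $U(1)_Y$. As in [4], we choose $x\simeq\tilde x\simeq u=3$ TeV and match at the single scale $u$.

To find the spectrum, use $\det(x+\delta)\supset\frac x2[({\rm tr}\,\delta)^2-{\rm tr}\,\delta^2]$ and $\lambda_X\lambda_{\tilde X}x\tilde x=m^2$. The mass matrix of the two octets has rank one, and the massless octet is eaten. The mass matrix of the two singlets has determinant $3m^2$. No modulus remains in $X$ or $\tilde X$. The $\kappa$ couplings give masses $\kappa u$ to $D^c_{2,3}$, $L$, $E^c$, $N^c$ and $S_2$.

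Small $\xi_i$ induce $\langle S_i\rangle=\xi_i/(\kappa_{Ni3}\tilde x)$. A complexified gauge transformation of order $\langle S_i\rangle^2/u^2$ restores $D$-flatness. The second Higgs pair acquires a mass $\lambda_{\mathcal L_2}\langle S_2\rangle$, which we take to be of order a TeV. Finally we choose $\kappa_{N13}\tilde x\ll M_N$, integrate out $N_{13}$ and shift $S_1$. Up to corrections quadratic in these small ratios, what remains is the MSSM plus a singlet, with

$$W=\mu H_uH_d+\lambda_SSH_uH_d+\tfrac12\mu_SS^2,\qquad \mu=\lambda_S\langle S_1\rangle,\quad\mu_S=-\frac{\kappa_{N13}^2\tilde x^2}{M_N}.\tag{4}$$

This is the low-energy theory of [4], so the two models can be compared through $\lambda_S(u)$.

### 2.2 Yukawa Couplings

The charm mass comes from $q_2\mathcal H_1\!\cdot\mathcal U_2$. For the other light fermions we borrow the device of [4, 5]. They couple to $H'_{u,d}$, which mix with the light doublets through $H_d'\mathcal H_1\!\cdot\!\tilde X_1$ and $H_u'\mathcal H_1\!\cdot\!\tilde X_2$. These couplings can be small at moderate $\tan\beta$, and like [4] we omit them from the running.

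The model conserves baryon number. Quarks have their usual charges, and the other nonzero charges are

$$\mathcal H:(0,0,-1),\quad\mathcal S:(1,1,0),\quad\mathcal U:(-\tfrac13,-\tfrac13,\tfrac23),$$

with opposite values for the mass partners $\bar L$, $N$ and $D$. The entry $X^a_r$ has charge $B_a-B_r$, where $B_a=(\frac13,\frac13,-\frac23)$, and $\tilde X$ has the opposite charges. The vacuum is neutral, so the new states do not mediate proton decay.

### 2.3 Grand Unification

The spectrum has 20 color triplets or antitriplets, 22 weak doublets, and $\sum Q_0^2=53/3$. The one-loop coefficient of $SU(3)_R$ is $-9+9=0$. By (1), the GUT-normalized coefficients are

$$(b_1,b_2,b_3)=(\tfrac{53}5,5,1)=(\tfrac{33}5,1,-3)+(4,4,4).\tag{5}$$

The differences of the inverse couplings therefore run exactly as in the MSSM. No spectators were added to arrange this. The common shift equals that of four $\mathbf5+\bar{\mathbf5}$ pairs, the usual maximum for perturbative unification [6].

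The boundary condition can come from a product group, as in [4]. Take two copies of $SU(3)^3$ with couplings $g$ and $g_B$. Break the color and left factors to their diagonal subgroups, and keep the first $SU(3)_R$. Then $g_3^{-2}=g_2^{-2}=g^{-2}+g_B^{-2}$ and $g_0^{-2}=\frac13g_2^{-2}+\frac43g_B^{-2}$, so (1) gives $g_Y^{-2}=\frac53g_2^{-2}$. We do not construct the GUT-breaking sector.

Define $\tau=\ln(Q/u)/8\pi^2$, where $Q$ is the renormalization scale. Then $M_{GUT}=2\times10^{16}$ GeV lies at $\tau_G=0.374$. Standard Model running gives $\alpha^{-1}_{1,2,3}(u)=(56.7,31.4,12.4)$, and these become $(6.9,7.9,7.7)$ at $M_{GUT}$. For $g^2\ge4$ and $0\le\tau\le\tau_G$, the one-loop solutions obey

$$\frac{1.01}{1-\tau}\le g_3^2\le1.64,\qquad\frac{0.40}{1-\tau}\le g_2^2\le1.60,\qquad g_0^2\le1.73.\tag{6}$$

### 2.4 Supersymmetry Breaking

Soft terms do not enter the running of the dimensionless couplings, and we treat them as inputs at $u$. We take them well below $gu$, so that the new $D$-terms decouple. We also take $m_S^2\gg\mu_S^2,v^2$. Integrating out the scalar $S$ then leaves the quartic $\lambda_S^2|H_uH_d|^2$ [4].

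## 3. Perturbativity Constraints

We first find the value to be surpassed. The equations of [4] are

$$\frac{dg_1^2}{d\tau}=-2g_1^4,\qquad\frac{d\ln\lambda_S^2}{d\tau}=4\lambda_S^2+3y^2-3g_1^2,$$

where $g_1$ is the new $SU(2)$ coupling. With $w=1+2g_1^2(u)\tau$ they imply $d(w^{-3/2}\lambda_S^{-2})/d\tau\le-4w^{-3/2}$. Integrating, the absence of a pole below $M_{GUT}$ requires

$$\lambda_S^2(u)<\frac{w_G+\sqrt{w_G}}{8\tau_G},\qquad w_G=w(\tau_G).\tag{7}$$

For $g_1(u)=3$, the largest value used in [4], this gives $\lambda_S(u)<1.88$. Running down to 200 GeV reproduces their $\lambda_S\simeq1.5$.

Our main result is the following. Write $\Lambda_s=\lambda_s^2$ and $\Lambda_*=\frac43g^2$.

**Result.** *Let $g^2\ge4$. Set $\rho=4/3$, or $\rho=1.21$ if $g^2\ge6$. At the scale $u$ choose any positive couplings with*

$$\rho\,y^2(u)\le1.09,\qquad\kappa_D\le\tfrac12,\qquad\kappa_L,\kappa_N\le\tfrac14,$$

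*and put $\bar y^2(\tau)=\rho\,y^2(u)/(1-\tau)$. Choose any values $\Lambda_s(\tau_G)$ in the bands*

$$\begin{aligned}-\bar y^2-0.25&\le\Lambda_{\mathcal L_i}-\Lambda_*\le0.9,\\-\bar y^2+0.83&\le\Lambda_{\mathcal U_i}-\Lambda_*\le2.2,\\-0.7&\le\Lambda_{X,\tilde X}-\Lambda_*\le0.4.\end{aligned}\tag{8}$$

*Then the one-loop equations for (2) have a solution with these boundary values that satisfies (8), $y^2\le\bar y^2<1.75$ and $\kappa^2\le\frac13$ on all of $[0,\tau_G]$. In particular,*

$$\lambda_S^2(u)\ \ge\ \tfrac43g^2-\rho\,y^2(u)-\tfrac14\ \ge\ \tfrac43g^2-1.34.\tag{9}$$

The fair comparison between different groups is at equal $g^2C_G$, where $C_G=N$ for $SU(N)$:

| $g^2C_G$ at $u$ | $\lambda_S(u)$ in [4], from (7) | $\lambda_S(u)$ here, from (9) |
|---|---|---|
| 12 | $<1.62$ | $>1.99$ |
| 18 | $<1.88$ | $>2.58$ |

Perturbativity is also often defined by a ceiling $c$ on every gauge and Yukawa coupling. For any $c^2\ge7.6$ we may set $\Lambda_*+2.2=c^2$, which gives

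$$\lambda_S^2(u)>c^2-3.6.\tag{10}$$

No model can exceed $c^2$, so under this one-loop criterion (10) is optimal up to the additive constant. By contrast, (7) stays below $0.41c^2$ and grows only as $c^2/4$.

### 3.1 Renormalization Group Equations

For $W=\frac16Y^{ijk}\Phi_i\Phi_j\Phi_k$, the one-loop anomalous dimension is $P/16\pi^2$, with $P^i_j=\frac12Y^{ikl}Y_{jkl}-2\sum_ag_a^2C_a(i)\delta^i_j$ [14]. The logarithm of a squared Yukawa coupling has $\tau$-derivative equal to the sum of its three $P$'s.

The anomalous dimensions are diagonal. Indeed, each $SU(3)_R$-neutral field appears in at most one term of (2). Any rephasing of the columns of the blocks that preserves the six determinants therefore extends to a symmetry, and these symmetries forbid mixing.

For a column $a$ of block $s$ we find $P_a=2(\Lambda_s-\Lambda_*)+e_a$, where

$$\begin{aligned}
e(\mathcal H_i)&=3y^2\delta_{i1}+\kappa_{Li}^2-\tfrac32g_2^2-\tfrac1{18}g_0^2,\\
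e(\mathcal S_i)&=\textstyle\sum_r\kappa_{Nir}^2-\tfrac29g_0^2,\\
e(\mathcal U_i)&=2y^2\delta_{i1}+\textstyle\sum_r\kappa_{Dir}^2-\tfrac83g_3^2,\\
e(X_r)&=3\textstyle\sum_i\kappa_{Dir}^2-2T_r^2g_0^2,\\
e(\tilde X_r)&=\textstyle\sum_i(\kappa_{Nir}^2+2\delta_{r3}\kappa_{Li}^2)-2T_r^2g_0^2.
\end{aligned}\tag{11}$$

For the remaining fields in (2),

$$\begin{aligned}
P(q_3)&=3y^2-\tfrac83g_3^2-\tfrac32g_2^2-\tfrac1{18}g_0^2,&P(D)&=3\kappa_D^2-\tfrac83g_3^2-\tfrac29g_0^2,\\
P(\bar L)&=3\kappa_L^2-\tfrac32g_2^2-\tfrac12g_0^2,&P(N_r)&=3\kappa_{Nr}^2-2\delta_{r1}g_0^2.
\end{aligned}\tag{12}$$

Let $\bar e_s$ be the average of $e_a$ over the three columns of block $s$. Then

$$\frac{d\ln\Lambda_s}{d\tau}=6\big(\Lambda_s-\Lambda_*+\tfrac12\bar e_s\big).\tag{13}$$

Each coupling $f\in\{y,\kappa\}$ joins an $SU(3)_R$-neutral field $\phi$ to columns $a\in s$ and $b\in s'$. Define

$$\hat f^2(\tau)=f^2(\tau)\left[\frac{\Lambda_s(0)\Lambda_{s'}(0)}{\Lambda_s(\tau)\Lambda_{s'}(\tau)}\right]^{1/3}.\tag{14}$$

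Both $g$ and the $\Lambda$'s cancel from its equation:

$$\frac{d\ln\hat f^2}{d\tau}=P(\phi)+(e_a-\bar e_s)+(e_b-\bar e_{s'}).\tag{15}$$

This cancellation reflects the general fact that running near a conformal manifold is governed by its global symmetries [15].

Let $K_D$ be the largest $\kappa_D^2$, and $K$ the largest $\kappa_L^2$ or $\kappa_N^2$. From (11), $e_a-\bar e_s$ vanishes for $\mathcal U$. For the other columns it is at most

$$\begin{aligned}
\mathcal H&:\ y^2+\tfrac13K-\tfrac12g_2^2+\tfrac1{18}g_0^2,&\mathcal S&:\ 2K+g_2^2-\tfrac19g_0^2,\\
X_r&:\ 4K_D+\tfrac29g_0^2,&\tilde X_r&:\ 4K+\tfrac29g_0^2.
\end{aligned}$$

Adding (12), we obtain

$$\begin{aligned}
d\ln\hat y^2/d\tau&\le4y^2+\tfrac13K-\tfrac83g_3^2-2g_2^2,\\
d\ln\hat\kappa_D^2/d\tau&\le7K_D-\tfrac83g_3^2,\\
d\ln\hat\kappa_{L,N}^2/d\tau&\le9K+\max\big(y^2,\ g_2^2+\tfrac19g_0^2\big).
\end{aligned}\tag{16}$$

### 3.2 Proof of the Bound

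We integrate (15) upward and (13) downward, and then make the two consistent. Start with any six continuous functions $\Lambda_s(\tau)$ in the bands (8).

*Step 1: the rescaling is bounded.* Since $\bar y^2(0)\le1.09$, the ratio $\Lambda_s(\tau)/\Lambda_s(0)$ is at most

$$\frac{\Lambda_*+0.9}{\Lambda_*-1.34},\qquad\frac{\Lambda_*+2.2}{\Lambda_*-0.26},\qquad\frac{\Lambda_*+0.4}{\Lambda_*-0.7}$$

in the three bands. These ratios decrease with $\Lambda_*$, and each $f$ involves two different bands. For $g^2\ge4$ the largest product is below $1.561\times1.485<(4/3)^3$. For $g^2\ge6$ it is below $1.337\times1.318<1.21^3$. Hence $f^2\le\rho\hat f^2$.

*Step 2: the small couplings stay small.* Solve (14) and (15) upward from $\tau=0$. We claim that $\hat y^2\le y^2(u)/(1-\tau)$ and that every $\hat\kappa^2\le\frac14$. As long as these bounds hold, Step 1 gives $y^2\le\bar y^2<1.75$ and $K,K_D\le\frac13$. We check, using (6) and (16), that none of them can be the first to fail.

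- Each $\hat\kappa_D$ decreases, because $\frac73<\frac83g_3^2$.
- The largest $\hat\kappa^2_{L,N}$, call it $z$, has logarithmic growth rate at most $12z+1.8$. Since $z(0)\le1/16$,
$$z\le\frac{e^{1.8\tau}}{16-\frac{20}3(e^{1.8\tau}-1)}<0.21.$$
- Where $\hat y^2$ touches its bound, its logarithmic derivative is at most $(4.36+\frac19-3.49)/(1-\tau)$. This is less than $1/(1-\tau)$, the logarithmic derivative of the bound.

The claim therefore holds up to $\tau_G$.

*Step 3: the bands trap the large couplings.* Inserting these bounds and (6) into (11) gives

$$-0.9<\tfrac12\bar e_{\mathcal L}<\bar y^2+0.08,\qquad-2.2<\tfrac12\bar e_{\mathcal U}<\bar y^2-1,\qquad-0.4<\tfrac12\bar e_{X,\tilde X}<0.7.$$

With these functions $\bar e_s(\tau)$, solve (13) downward from the chosen $\Lambda_s(\tau_G)$. The right side of (13) is positive on every upper edge of (8), and negative on the lower edge for $X$ and $\tilde X$.

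On the two moving lower edges it is below $-6\times0.17=-1.02$. Those edges have height at least 3.34 and slope at least $-2.79$, so their logarithmic slope exceeds $-0.84$. Thus, as $\tau$ decreases, the flow points inward on every edge, and the solution stays in (8).

*Step 4: consistency.* Steps 2 and 3 map the closed, bounded, convex set of continuous functions obeying (8) into itself. The map is continuous, because solutions of these differential equations depend continuously on their coefficients. By (13) its image has uniformly bounded derivatives, and so is relatively compact. Schauder's theorem gives a fixed point.

At the fixed point, (13)–(15) hold together, and they are equivalent to the original equations. Evaluating (8) at $\tau=0$ gives (9). ∎

### 3.3 Higher Orders

A vanishing one-loop coefficient does not by itself keep $g$ constant. Without the determinants, $a=g^2/16\pi^2$ would obey $da/d\ln Q=96a^3$ at two loops. For $g^2=6$ it would diverge within four $e$-folds. We now show why this does not happen here.

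The NSVZ relation [16], for vanishing one-loop coefficient, reads

$$\frac{dg}{d\ln Q}=-\frac{g^3}{16\pi^2}\,\frac{\sum_b\gamma_b}{1-6a},$$

where the sum runs over the 18 columns. Each column belongs to exactly one determinant, so $\sum_b\gamma_b=\sum_sd\ln\lambda_s/d\ln Q$. It follows that

$$I=\frac{8\pi^2}{g^2}-\sum_{s=1}^6\ln\frac{\lambda_s}{g}\tag{17}$$

is scale independent. In the NSVZ scheme this holds to all orders in the gauge couplings and in every coupling of (2).

The change in $g$ is thus fixed by the endpoint values of $\lambda_s/g$, and carries no factor of $\ln(M_{GUT}/u)$. Evaluating it on the bands (8) gives a two-loop change in $1/g^2$ of at most 7% for $g^2=4$ or 6.

The other two-loop terms are also mild. The general expression is [14]

$$(16\pi^2)^2\gamma_i^{(2)}=-\sum_{m,n}|Y_{imn}|^2P_n-2\sum_ag_a^2C_a(i)\big(P_i-b_ag_a^2\big).$$

In the bands, every $P$ is bounded independently of $g$. The only contribution that grows with $g$ is $-\frac83g^2\sum_{b\in s}P_b$, and it is common to the three columns of a block. It therefore cancels from (15). In (13) it multiplies the right side by $1-8a$, which slows the approach to the fixed line without moving it. The two-loop terms for the Standard Model gauge couplings involve $g$ and $\lambda_s$ only through the $P$'s, so they do not grow with $g$ either.

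The fixed line first moves at three loops. Switch off the small couplings. For a one-loop finite theory whose fields have a common Casimir $C$, Parkes's result (Eq. (4.1) of [17]) reduces to

$$(16\pi^2)^3\gamma^{(3)}=6\zeta(3)\Big[g^6\big(12CC_G^2-6C^2C_G+6C^3-4C\Delta\big)+\tfrac14M\Big].$$

Here $C=\frac43$, $C_G=3$, and $\Delta=9C$ is the Casimir-weighted index. The non-planar Yukawa term $M$ vanishes. It contracts $\epsilon_{ikl}$ with $\epsilon_{kmn}\epsilon_{lrs}\epsilon_{pmr}\epsilon_{qns}=\delta_{kp}\delta_{lq}+\delta_{kq}\delta_{lp}$, which is symmetric in $k$ and $l$. The bracket equals $560g^6/9$, so in dimensional reduction

$$\Lambda_*=\tfrac43g^2\big[1-140\,\zeta(3)\,a^2+\dots\big].\tag{18}$$

This lowers $\sqrt{\Lambda_*}$ by 6% at $g^2=4$ and by 13% at $g^2=6$. As an estimate of the truncation error, inserting (18) into (9) changes our two table entries to 1.85 and 2.17. Both remain above the uncorrected limits of [4]. For $g^2$ much above 6, Eqs. (9) and (10) should be read only as statements about the one-loop equations.

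## 4. Higgs Properties and Phenomenology

### 4.1 Higgs Spectrum

In the decoupling limit, tree-level matching at $u$ gives

$$m_h^2=m_Z^2\cos^22\beta+\lambda_S^2v^2\sin^22\beta,\qquad v=174\ {\rm GeV}.\tag{19}$$

The Standard Model top coupling at 3 TeV is about 0.81 [18], so $y(u)\simeq0.81/\sin\beta$. For $g^2=6$ our result covers $y^2(u)\le0.9$, or $\tan\beta\gtrsim1.64$. At that endpoint $\sin^22\beta=0.79$, and (9) and (19) give $m_h\simeq400$ GeV.

In the same approximation and at the same $g^2C_G$, Eq. (7) limits the model of [4] to about 326 GeV for any $\tan\beta$. The $D$-term model [5] is limited to $v\sqrt{(g_1^2+g_Y^2)/2}\simeq372$ GeV.

Running below $u$ lowers all three numbers. Keeping only the Higgs self-coupling adds $(3/8\pi^2)\ln(u/m_h)$ to $v^2/m_h^2$. This turns 400 and 326 GeV into roughly 335 and 285 GeV.

The single-threshold treatment also omits logarithms of ratios of heavy masses. One of them is specific to our model. Between $\kappa u$ and the gauge boson mass $\sqrt2gu$, the fields $L,E^c,N^c$ raise the coefficient of $\lambda_S^2$ in its own equation from 4 to 6. For $g^2=6$ and $\kappa=\frac14$ this adds about 0.07 to $1/\lambda_S^2$, which is half the gap between the two models in the table.

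Since the Higgs mass is known, these figures measure the available quartic. With $\lambda_S=2.6$, Eq. (19) gives 125 GeV at $\tan\beta\simeq10$, although loops of order $\lambda_S^4$ are important there [10]. At smaller $\tan\beta$ the observed mass requires a trilinear term, which replaces $\lambda_S^2$ by $\lambda_S^2-|A_S|^2/m_S^2$ [4].

### 4.2 Collider Phenomenology

For $u=3$ TeV and $4\le g^2\le6$, the new gauge bosons lie at about 8–10 TeV. The most accessible new states are vector-like. There are four color triplets with masses up to 1.5 TeV, two of them diquarks, and colorless states carrying baryon number with masses up to 750 GeV. A small mass mixing $D_{i2}d^c$, allowed by baryon number, opens decays to ordinary quarks.

The colorless states couple to the Higgs with strength $\lambda_S$ and contribute to the $T$ parameter, increasingly so away from $\tan\beta=1$. This may require a larger $u$. We have not performed an electroweak or flavor fit.

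## 5. Conclusions

The desert between the TeV and GUT scales need not limit $\lambda_S$ much more than perturbativity at a single scale does. When the singlet and the Higgs doublets belong to a nearly finite $SU(3)$ sector, $\lambda_S^2$ stays within a fixed distance of $\frac43g^2$ all the way to $M_{GUT}$. Under the one-loop criterion of [4], and at the largest expansion parameter used there, the attainable $\lambda_S^2(u)$ rises from below 3.52 to at least 6.66. Unification requires no spectators, and the invariant (17) prevents higher loops from building up a large logarithm in $g$.

The numerical bounds are proved at one loop, while the sizes quoted for higher-order and threshold effects are estimates. The result does not extend to the region $\tan\beta<1$ of [4], because $q_3$ is neutral under the new group. Bringing the top Yukawa coupling onto the fixed line as well would be the natural next step.
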